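\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eqd}{\triangleq}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\proj}[1]{\!\restriction_{#1}}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{frontmatter}

\title{Intensional Kleene and Rice Theorems\\ by a Single Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleene's second recursion theorem and Rice's theorem are usually stated for the functions that programs compute. Baldan, Ranzato and Zhang extended them to abstract semantics, which may also record how programs compute. They obtained one recursion theorem and two Rice theorems, by two separate methods. We derive all three results, under the original hypotheses, from a lemma whose proof chooses one program index and applies the strong smn property once. The argument needs no universal function for the concrete semantics, no classical smn or recursion theorem, no switching family and no previously known undecidable problem. The substitution involved is Kleene's, and our observation is that the strong smn function can perform it directly. We also give short proofs for the application to affine program invariants.
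\end{abstract}

\begin{keyword}
Computability Theory\sep Kleene's Second Recursion Theorem\sep Rice's Theorem\sep Abstract Semantics\sep Affine Program Invariants
\end{keyword}

\end{frontmatter}

\section{Introduction}

By Rice's theorem~\cite{Rice53}, no algorithm decides a nontrivial property of programs that depends only on their input/output behaviour. Many questions asked about programs are not of this \emph{extensional} kind. Two programs for the same function can differ in their running time, or in the relations that hold among their variables. It is therefore natural to ask for \emph{intensional} versions of Rice's theorem, and of the recursion theorem~\cite{Kle38} from which it is often derived.

\paragraph*{State-of-the-Art}
Asperti~\cite{Asp08} proved such versions for sets of programs determined by the computed function together with its asymptotic cost. Moyen and Simonsen~\cite{MS19} considered arbitrary equivalences on programs. They showed that no recursive set contains one class and avoids another, provided that the equivalence has what they call an intricated switching family.

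Baldan, Ranzato and Zhang~\cite{BRZ22} brought these two lines together through \emph{abstract semantics} with the \emph{strong smn property}. Their main results are a recursion theorem and a Rice theorem for \emph{fair} semantics, and a second Rice theorem for \emph{branching} and \emph{discharging} semantics~\cite[Theorems~4.1, 4.3 and~4.10]{BRZ22}. The first two are proved by diagonalising a universal function. The third is proved by constructing a switching family and invoking~\cite{MS19}. The recursion theorem can also be obtained from Ershov's theorem on precomplete numberings~\cite{Ers,BT19}, as we explain in Section~\ref{se:related}.

\paragraph*{Main Contributions}
We prove the three theorems at full strength by one argument. The strong smn function $s(c,b,x)$ returns a program that behaves like $c$ with its first input fixed to $\phi_b(x)$. Since $s$ takes the index $b$ as an argument, it can carry out self-application by itself: if $b$ computes $\lambda x.\,g(s(c,x,x))$, then $a=s(c,b,b)$ behaves like $c$ with its first input fixed to $g(a)$. We get the recursion theorem by taking an interpreter for $c$, and the Rice theorems by taking any $c$ that can imitate two given programs.

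This substitution goes back to Kleene~\cite{Kle38}, and we claim no novelty for it. What we add is that, applied to the strong smn function, it replaces the intermediate constructions of the earlier proofs. For the recursion theorem, whose proofs were already short, it removes the universal function and one of the two auxiliary programs. For the branching theorem it removes the switching family, a four-case analysis and three cited theorems. We also shorten the application to affine programs in~\cite{BRZ22}, by reasoning on paths rather than on fixpoint iterates.

\paragraph*{Outline}
Sections~\ref{se:basics} and~\ref{se:smn} recall the definitions. Section~\ref{se:main} contains the complete proof of the main theorems. Section~\ref{se:cfg} treats affine programs, Section~\ref{se:related} compares the argument with earlier ones, and Section~\ref{se:conclusions} concludes.

\section{Basic Notions}
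\label{se:basics}

The definitions in this section and the next are those of~\cite{BRZ22}. Functions on $\N$ may be partial, and $\uparrow$ stands for ``undefined''.

\begin{assumption}[{\bf Turing completeness}]
\label{ass:tc}
Programs are numbered by natural numbers, and $\phi_a^{(n)}$ is the $n$-ary function computed by program $a$. For each $n$, these are exactly the $n$-ary partial recursive functions. We abbreviate $\phi_a^{(1)}$ to $\phi_a$. \qed
\end{assumption}

All that Section~\ref{se:main} uses of this assumption is that each total computable unary function is $\phi_b$ for some $b$.

\begin{definition}[{\bf Abstract semantics}]
An \emph{abstract semantics} $\langle\pi,\equiv_\pi\rangle$ consists of a partial function $\pi_a^{(n)}:\N^n\to\N$ for each index $a$ and arity $n$, together with an equivalence $\equiv_\pi$ on partial functions. We write $a\sim_\pi^n b$ when $\pi_a^{(n)}\equiv_\pi\pi_b^{(n)}$. \qed
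\end{definition}

Neither $\pi_a^{(n)}$ nor $\equiv_\pi$ has to be computable. Two examples are the concrete semantics $\langle\phi,=\rangle$ and running times compared up to constant factors.

\begin{definition}[{\bf Extensionality}]
Let $\sim$ be an equivalence on $\N$, with classes $[a]$. A set $A\subseteq\N$ is \emph{$\sim$-extensional} if it is a union of classes, \emph{partially $\sim$-extensional} if it includes some class, and \emph{universally $\sim$-extensional} if it meets every class. \qed
\end{definition}

\section{Fair, Branching and Strong smn Semantics}
\label{se:smn}

Throughout, $n\geq 1$ and $\vec y$ ranges over $\N^n$.\footnote{The theorems of~\cite{BRZ22} are worded for $n\in\N$, but their proofs use the ssmn property at arity $n$, which is postulated only for $n\geq1$. If the hypotheses are also postulated at arity $0$, our proofs cover that case unchanged. Otherwise the statements fail at arity $0$: take $\pi_a^{(0)}=a$ and $\pi_a^{(n)}=\phi_a^{(n)}$ for $n\geq1$, compared by equality.}

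\begin{definition}[{\bf Strong smn semantics}]
\label{de:ssmn}
An abstract semantics is \emph{strong smn} (\emph{ssmn}) if for all $m,n\geq1$ there is a total computable $s:\N^{m+2}\to\N$ with
\begin{equation}\label{eq:ssmn}
\pi^{(n)}_{s(c,b,\vec x)}\;\equiv_\pi\;\lambda\vec y.\,\pi_c^{(n+1)}(\phi_b^{(m)}(\vec x),\vec y)
\end{equation}
for all $c,b\in\N$ and $\vec x\in\N^m$. If $\phi_b^{(m)}(\vec x)\!\uparrow$, the right-hand side is $\lambda\vec y.\!\uparrow$. \qed
\end{definition}

\begin{definition}[{\bf Fair semantics}]
An abstract semantics is \emph{fair} if for each $n$ there is an index $u$, called a \emph{fair universal program}, with
\begin{equation}\label{eq:fair}
\lambda\vec y.\,\pi_u^{(n+1)}(a,\vec y)\;\equiv_\pi\;\pi_a^{(n)}
\end{equation}
for all $a\in\N$. \qed
\end{definition}

\begin{definition}[{\bf Branching and discharging semantics}]
An abstract semantics is \emph{branching} if for each $n\geq0$ there is a total computable $r:\N^4\to\N$ with
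\begin{equation}\label{eq:branch}
\lambda\vec y.\,\pi^{(n+1)}_{r(a,b,c_1,c_2)}(x,\vec y)\;\equiv_\pi\;
\begin{cases}
\lambda\vec y.\,\pi_a^{(n+1)}(x,\vec y)&\text{if }x=c_1\\
\lambda\vec y.\,\pi_b^{(n+1)}(x,\vec y)&\text{if }x=c_2\\
\lambda\vec y.\!\uparrow&\text{otherwise}
\end{cases}
\end{equation}
for all $a,b,x$ and $c_1\neq c_2$. It is \emph{discharging} if for each $n\geq1$ there is a total computable $t:\N\to\N$ with
\begin{equation}\label{eq:disch}
\lambda\vec y.\,\pi^{(n+1)}_{t(a)}(x,\vec y)\;\equiv_\pi\;\pi_a^{(n)}
\end{equation}
for all $a,x\in\N$. \qed
\end{definition}

\section{Kleene's Second Recursion Theorem and Rice's Theorem}
\label{se:main}

\subsection{Kleene's Second Recursion Theorem}

We first show that the ssmn property alone lets a program depend on its own index.

\begin{lemma}[{\bf Self-reference}]
\label{le:self}
Let $\langle\pi,\equiv_\pi\rangle$ be ssmn. For every arity $n$, index $c$ and total computable $g:\N\to\N$, there is an index $a$ such that
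\[
\pi_a^{(n)}\;\equiv_\pi\;\lambda\vec y.\,\pi_c^{(n+1)}(g(a),\vec y).
\]
\end{lemma}

\begin{proof}
Take $s$ from Definition~\ref{de:ssmn} with $m=1$. Let $b$ be an index of the total computable function $\lambda x.\,g(s(c,x,x))$, and put $a\eqd s(c,b,b)$. Then $\phi_b(b)=g(a)$, so the claim is~\eqref{eq:ssmn} with $x=b$.
\end{proof}

\begin{theorem}[{\bf Intensional Second Recursion Theorem}]
\label{th:kleene}
Let $\langle\pi,\equiv_\pi\rangle$ be fair and ssmn. For every arity $n$ and total computable $h:\N\to\N$, some index $a$ satisfies $a\sim_\pi^n h(a)$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:self} with $c=u$ and $g=h$, followed by~\eqref{eq:fair}, gives an $a$ with
$\pi_a^{(n)}\equiv_\pi\lambda\vec y.\,\pi_u^{(n+1)}(h(a),\vec y)\equiv_\pi\pi_{h(a)}^{(n)}$.
\end{proof}

\subsection{Rice's Theorem}

Here the program $c$ has to imitate only two programs, so it need not be an interpreter. This lets us prove Theorems~4.3 and~4.10 of~\cite{BRZ22} together.

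\begin{theorem}[{\bf Intensional Rice Theorem}]
\label{th:rice}
Let $\langle\pi,\equiv_\pi\rangle$ be an ssmn semantics that is either {\rm(i)}~fair, or {\rm(ii)}~branching and discharging. If, for some arity $n$, the set $A\subseteq\N$ is partially $\sim_\pi^n$-extensional and not universally $\sim_\pi^n$-extensional, then $A$ is not recursive.
\end{theorem}

\begin{proof}
Choose $a_0,a_1$ with $[a_0]\cap A=\varnothing$ and $[a_1]\subseteq A$. There are $c,v_0,v_1$ with
\[
\lambda\vec y.\,\pi_c^{(n+1)}(v_i,\vec y)\;\equiv_\pi\;\pi_{a_i}^{(n)}\qquad(i=0,1).
\]
In case~(i), take $c=u$ and $v_i=a_i$, by~\eqref{eq:fair}. In case~(ii), take $c=r(t(a_0),t(a_1),0,1)$ and $v_i=i$, by~\eqref{eq:branch} and~\eqref{eq:disch}.

Suppose that $A$ is recursive, and let $a$ be given by Lemma~\ref{le:self} for the function $g$ that equals $v_0$ on $A$ and $v_1$ outside $A$. If $a\in A$ then $a\sim_\pi^n a_0$, so $a\notin A$. If $a\notin A$ then $a\sim_\pi^n a_1$, so $a\in A$. Both cases are contradictory.
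\end{proof}

This completes the proof of the main theorems. The consequence for sound program analyses emphasised in~\cite{BRZ22} follows at once.

\begin{corollary}[{\bf False positives}]
For a semantics as in Theorem~\ref{th:rice}, let $P\neq\varnothing$ be $\sim_\pi^n$-extensional and let $A\supseteq P$ be recursive. Then $A$ contains infinitely many members of each class $[a]$ with $a\notin P$.
\end{corollary}

\begin{proof}
If $A\cap[a]$ were finite, then $A\smallsetminus[a]$ would be a recursive set that includes $P$ and avoids $[a]$, contrary to Theorem~\ref{th:rice}.
\end{proof}

\section{On the Decidability of Affine Program Invariants}
\label{se:cfg}

M\"uller-Olm and Seidl~\cite{MOS04} showed that affine invariants become undecidable once affine programs may contain equality guards. In~\cite[Section~5]{BRZ22} this result is recovered and extended through case~(ii) of Theorem~\ref{th:rice}. We keep the constructions used there, up to the allocation of variables, and shorten their verification.

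\begin{definition}[{\bf Basic affine control flow graph}]
A \emph{BACFG} is a finite directed graph with a start node and an end node. Each edge carries an assignment $x_i:=0$, $x_i:=x_j$ or $x_i:=x_j+1$, or a guard $x_i=x_j?$ or $x_i=v?$ with $v\in\N$. \qed
\end{definition}

A \emph{store} gives a value in $\N$ to each of $x_1,x_2,\dots$. A \emph{run} begins at the start node with some store and follows edges, executing each assignment and crossing a guard only when it holds. For $\vec y\in\N^n$, let $\Out_G(\vec y)$ be the set of stores with which runs of $G$ arrive at the end node, when initially $(x_1,\dots,x_n)=\vec y$ and the other variables are arbitrary. We write $S\proj{p}$ for the projection of a set of stores $S$ on $x_1,\dots,x_p$.

The collecting semantics of~\cite{BRZ22} is the least assignment of sets of stores to nodes that contains the initial stores and is closed under traversing edges. The stores reached by runs form such an assignment, and they lie in every other one by induction on the length of the run. So $\Out_G(\vec y)$ is the collecting semantics at the end node.

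\subsection{Turing Completeness of BACFGs}

A program of an Unlimited Register Machine (URM) is a list $I_1,\dots,I_\ell$ of instructions, which halts when control reaches $\ell+1$. An instruction zeroes, increments or copies a register, or is a jump ``if $x_j=x_k$ go to $m$'' with $1\leq m\leq\ell+1$. With the input in the first registers, the others set to $0$, and the output in the first register, URMs compute exactly the partial recursive functions~\cite{Cut80}.

\begin{theorem}[{\bf Turing completeness of BACFGs}]
\label{th:tc}
From a URM program $P$ one can compute a BACFG $\tau(P)$, whose variables are the registers of $P$ and one further variable $z$, with the following property. From any initial store, some run of $\tau(P)$ reaches the end node if and only if $P$ halts, and every such run ends with the final register contents of $P$.
\end{theorem}

\begin{proof}
Take nodes $q_1,\dots,q_{\ell+1}$, with start $q_1$ and end $q_{\ell+1}$. An instruction $I_i$ other than a jump becomes an edge from $q_i$ to $q_{i+1}$ with the corresponding assignment. A jump $I_i$ as above becomes an edge from $q_i$ to $q_m$ guarded by $x_j=x_k?$, together with the gadget of~\cite{BRZ22}, which uses a new node $w_i$:
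\[
q_i\;\xrightarrow[z:=x_k+1]{z:=x_j+1}\;w_i,\qquad
w_i\;\xrightarrow{z:=z+1}\;w_i,\qquad
w_i\;\xrightarrow[x_k=z?]{x_j=z?}\;q_{i+1}.
\]
An arrow with two labels denotes two parallel edges. At $w_i$, the variable $z$ can take exactly the values greater than $\min(x_j,x_k)$. Hence a run can leave $w_i$ if and only if $x_j\neq x_k$, and it does so with the registers unchanged.

Thus a run at $q_i$, with $i\leq\ell$, can always proceed to a next node among the $q$'s, and every way of doing so has the effect of $I_i$ on control and registers. The claim follows by induction on the number of these steps.
\end{proof}

\subsection{Concrete and Abstract Semantics}

Let $\phi$ be the semantics of URMs, and let $G_a$ be the $a$-th BACFG in an effective numbering.

\begin{definition}[{\bf State semantics}]
Let $Q\subseteq\wp(\N^p)$. The \emph{state semantics} $\langle Q,=\rangle$ leaves $Q_a^{(n)}(\vec y)$ undefined if $\Out_{G_a}(\vec y)=\varnothing$. Otherwise $Q_a^{(n)}(\vec y)$ is $1$ if $\Out_{G_a}(\vec y)\proj{p}\in Q$, and $0$ if not. \qed
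\end{definition}

\begin{theorem}
\label{th:state}
Every state semantics is branching, discharging and ssmn.
\end{theorem}

\begin{proof}
We combine graphs by taking disjoint copies and linking them by edges labelled $x_1:=x_1$. All the constructions below are effective.

\emph{Branching.} Join a new start node to $G_a$ and $G_b$ by the guards $x_1=c_1?$ and $x_1=c_2?$, and link both end nodes to a new end node. Since $c_1\neq c_2$, each input enters at most one of the two graphs, with its store unchanged. This gives~\eqref{eq:branch}.

For the other two properties, let $k\geq\max(p,n+1)$ bound the indices of the variables of $G_a$. If some code is placed before $G_a$, then the resulting state semantics depends only on the set of values of $(x_1,\dots,x_k)$ with which $G_a$ is entered.

\emph{Discharging.} Precede $G_a$ by $x_1:=x_2;\ \dots;\ x_n:=x_{n+1};\ x_{n+1}:=x_{k+1}$. On input $(x,\vec y)$, the set of entry values is $\{\vec y\}\times\N^{k-n}$, as it is for $G_a$ on input $\vec y$. This gives~\eqref{eq:disch}.

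\emph{Ssmn.} Given $b$ and $\vec x$, let $P$ be the $b$-th URM program, and rename the variables of $\tau(P)$ to $x_{k+1},x_{k+2},\dots$, with first register $x_{k+1}$. Precede $G_a$ by assignments that load $\vec x,0,\dots,0$ into the registers, then by $\tau(P)$, and then by $x_{n+1}:=x_n;\ \dots;\ x_2:=x_1;\ x_1:=x_{k+1}$. By Theorem~\ref{th:tc}, on input $\vec y$ the set of entry values is empty if $\phi_b^{(m)}(\vec x)\!\uparrow$, and is $\{(\phi_b^{(m)}(\vec x),\vec y)\}\times\N^{k-n-1}$ otherwise. This gives~\eqref{eq:ssmn} with $c=a$.
\end{proof}

\subsection{An Application to Affine Program Invariants}

Fix $n$. Let $A^{\forall Q}$ be the set of indices $a$ such that $\Out_{G_a}(\vec y)\proj{p}\in Q$ for all $\vec y$, and let $A^{\exists Q}$ be the set of those for which this holds for some $\vec y$.

\begin{corollary}
\label{co:affine}
Each of $A^{\forall Q}$ and $A^{\exists Q}$ is non-recursive unless it is $\varnothing$ or $\N$.
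\end{corollary}

\begin{proof}
Membership of $a$ in either set depends only on $Q_a^{(n)}$, so both sets are $\sim_Q^n$-extensional. Apply Theorems~\ref{th:state} and~\ref{th:rice}.
\end{proof}

This is Corollary~5.21 of~\cite{BRZ22}, whose hypothesis that $Q$ is nontrivial has to be understood in this sense. Indeed, the sets $\Out_G(\vec y)\proj{p}$ are recursively enumerable, so if $Q=\{S\}$ and $S$ is not, then both index sets are empty.

For an example, fix an affine equality that fails at some point of $\N^p$, and let $Q$ consist of the sets on which it holds. A graph with an unreachable end node belongs to $A^{\forall Q}$, while a graph that just loads a violating point does not. So it is undecidable whether the equality is an invariant at the end node.

\section{Discussion of Related Work}
\label{se:related}

\subsection{Relation with the Original Proofs}

The proof of the recursion theorem in~\cite{BRZ22} uses a universal function for $\phi$ to obtain an index $e$ of the partial function $\lambda x.\,h(\phi_x(x))$. It then takes a second index $m$, of $\lambda x.\,s(u,e,x)$, and shows that $\phi_m(m)$ is a fixed point. Lemma~\ref{le:self} needs one index, of a total function, and never evaluates a variable index.

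The proof of the branching theorem in~\cite{BRZ22} builds a switching family and verifies it in four cases, according to how the two given programs compare with each other and with the undefined function. It cites the existence of a recursively inseparable pair, the classical Rice theorem, and Theorem~3 of~\cite{MS19}. We use none of these. We do keep the program $r(t(a_0),t(a_1),0,1)$, which appears in that proof. The existence of an intricated switching family now comes out as a consequence: by Theorem~\ref{th:rice} any two classes are recursively inseparable, which says that the identity is such a family.

\subsection{Relation with Kleene's Proof and Precomplete Numberings}

Kleene's proof~\cite{Kle38,Mos10} takes an index $b$ of $\lambda x,\vec y.\,f(S(x,x),\vec y)$, where $S$ is the ordinary smn function, and forms $S(b,b)$. Lemma~\ref{le:self} is its counterpart for the strong smn function, and follows the general diagonal scheme of Lawvere~\cite{Law69}. The last step of Theorem~\ref{th:rice} is the familiar derivation of Rice's theorem from the recursion theorem~\cite{Rog67}, also used in~\cite{BRZ22}. Scott's theorem for the $\lambda$-calculus~\cite[Theorem~6.6.2]{Bar84} is proved in the same way.

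The closest general result is due to Ershov~\cite{Ers}. An equivalence $\sim$ is \emph{precomplete} if each partial recursive $\psi$ has a total computable $d$ with $d(x)\sim\psi(x)$ whenever $\psi(x)$ is defined. Ershov's theorem says that each total computable $h$ then has a fixed point modulo $\sim$. For a fair ssmn semantics, $\sim_\pi^n$ is precomplete: for $\psi=\phi_e$, take $d=\lambda x.\,s(u,e,x)$. Combined with the proof of Ershov's theorem given by Barendregt and Terwijn~\cite[Theorem~3.2]{BT19}, this is the shortest route to Theorem~\ref{th:kleene} that we know from earlier work. It takes an index $e$ of $\lambda x.\,\phi_x(x)$, forms $d$, takes an index $b$ of $h\circ d$, and returns $d(b)$.

Our proof ends with the same step, but starts from $\lambda x.\,s(u,x,x)$, which the hypothesis already supplies. So precompleteness, the universal function and the index $e$ all drop out. This saving is small for Theorem~\ref{th:kleene}. However, Ershov's theorem does not apply at all under hypothesis~(ii) of Theorem~\ref{th:rice}, as the following example shows.

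\begin{example}[{\bf Bounded semantics}]
Let $\phi$ be the semantics of URMs and $\pair{\cdot}{\cdot}$ a computable pairing bijection. Put
\[
\pi^{(n)}_{\pair{k}{a}}\eqd\lambda\vec y.\,\min(k,\phi_a^{(n)}(\vec y)),
\]
which is undefined where $\phi_a^{(n)}$ is, and compare functions by equality. Substituting a computed value for an argument, adding a dummy argument and branching are effective on indices, and their results stay within the largest of the given bounds. So this semantics is ssmn, discharging and branching. Now let $h$ send $\pair{k}{a}$ to an index whose $n$-ary semantics is the constant $k+1$. This $h$ can be chosen total computable, and it has no fixed point modulo $\sim_\pi^n$. Hence the semantics is not fair and $\sim_\pi^n$ is not precomplete, while Lemma~\ref{le:self} and Theorem~\ref{th:rice} still apply. \qed
\end{example}

\section{Conclusion and Future Work}
\label{se:conclusions}

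The intensional Kleene and Rice theorems of~\cite{BRZ22} all follow from one instance of the strong smn property. Fairness, branching and discharging serve only to supply the program to which that instance is applied.

Since Lemma~\ref{le:self} merely composes total functions, its proof also works when $\phi$ lists only the primitive recursive functions, provided that $s$ and $g$ are primitive recursive. This bears on the question about subrecursive classes raised at the end of~\cite{BRZ22}, whose extensional side was studied by Kozen~\cite{Koz80}. It remains to determine which natural intensional semantics of subrecursive languages satisfy~\eqref{eq:ssmn} with $s$ in the class.

\end{document}
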